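# TOTALLY INVARIANT SUBVARIETIES IN POSITIVE CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an endomorphism of $\mathbb P^n$, given by forms of degree $q\ge 2$ over an algebraically closed field of characteristic $p>0$. The linearity conjecture, recently proved in characteristic zero, asserts that an irreducible subvariety $X$ with $f^{-1}(X)=X$ is a linear space. We show that it holds if $p\nmid q$, and for hypersurfaces if $f$ is separable, and we give counterexamples in the remaining cases. Our main theorem classifies the hypersurfaces that are totally invariant under some endomorphism, separable or not, whose degree is not a power of $p$. They are exactly those that become hyperplanes after adjoining variables and making a purely inseparable change of coordinates. In particular, their degrees are powers of $p$.

## 1. INTRODUCTION

Throughout, $K$ is an algebraically closed field of prime characteristic $p$, and $n\ge 2$. An *endomorphism of degree $q$* of $\mathbb P^n$ is a map $f$ given by $n+1$ forms of degree $q\geq 2$ with no common zero. An irreducible closed set $X\subsetneq\mathbb P^n$ is *totally invariant* if $f^{-1}(X)=X$ as sets.

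Over $\mathbb C$, the study of these sets goes back to Fornæss and Sibony [FS], and the assertion that they are linear became known as the *linearity conjecture*. It was proved for smooth hypersurfaces in [CL] and [Be], for hypersurfaces with isolated singularities in [Ma], and for hypersurfaces of $\mathbb P^3$ and $\mathbb P^4$ in [Hö] and [BH]. The general argument in [BCS] is incomplete. The conjecture has now been proved by Luo and Meng [LM] and by Matsuzawa and Yoshikawa [MY]. To our knowledge, all of this work is in characteristic zero.

Our objective is to decide what is true in characteristic $p$. Every variety defined over $\mathbb F_p$ is totally invariant under Frobenius, so some restriction is needed. Excluding powers of $p$ as degrees is not enough, and neither is assuming that $f$ is separable. In §2 we construct nonlinear examples for every $q$ divisible by $p$ and every dimension from $1$ to $n-1$. In codimension at least two the endomorphisms are separable.

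The starting point of our method is the work of Enescu and Hochster [EH]. They study the submodules of local cohomology that are stable under Frobenius, and show how much depends on whether the action is injective or nilpotent. A proper stable submodule of the top local cohomology of a domain is killed by a nonzero element, and this produces tight closure relations: see [EH, (2.10)] and [Sm]. We use this mechanism with $f$ in place of Frobenius. Related uses of endomorphisms appear in [SW] and [KT].

In §3 the fundamental class of $X$ is used to construct a proper stable submodule, and we deduce that $X$ is linear if $p\nmid q$. See Theorem (3.6). Residues are also used in [LM], and §3 should be regarded as a relative of that proof.

When $p\mid q$, the endomorphism kills the fundamental class and this argument gives nothing. In §4 we prove a descent theorem that repairs the defect for hypersurfaces. It adjoins variables and passes to a purely inseparable polynomial subring, after which the pull-back of the fundamental class is again nonzero.

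The main result is Theorem (5.1). An irreducible hypersurface $V(h)$ is totally invariant under an endomorphism whose degree is not a power of $p$ if and only if $h$ is a variable of such a subring. The degree of $h$ is then a power of $p$. In §5 we also prove that totally invariant hypersurfaces of separable endomorphisms are hyperplanes, and we determine the smooth totally invariant hypersurfaces of arbitrary endomorphisms. Together with §§2 and 3, this settles for which degrees and codimensions the linearity conjecture holds in characteristic $p$, both for all endomorphisms and for separable ones.

## 2. NOTATION AND TERMINOLOGY

**Discussion 2.1: endomorphisms.** Let $S=K[x_0,\dots,x_n]$, with the standard grading and homogeneous maximal ideal $\mathfrak m$. An endomorphism $f=(f_0:\dots:f_n)$ of degree $q$ corresponds to the $K$-algebra map $\varphi:S\to S$ with $\varphi(x_i)=f_i$. The ring $S$ is free of rank $q^{n+1}$ over $\varphi(S)$.

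Let $X=V(P)$, where $P$ is a homogeneous prime of height $c$. Put $R=S/P$ and $r=\dim R=n+1-c$. Then $X$ is totally invariant if and only if $\operatorname{Rad}(\varphi(P)S)=P$. In this case $P$ is the only prime whose contraction under $\varphi$ is $P$, and $\varphi$ induces a module-finite injection $R\to R$. Comparing Hilbert polynomials shows that the latter has rank $q^r$. Hence
$$\ell\bigl(S_P/\varphi(P)S_P\bigr)=q^c. \tag{$*$}$$
If $P=(h)$, then $\varphi(h)$ is a scalar multiple of $h^q$. We always rescale $h$ so that $\varphi(h)=h^q$.

**Discussion 2.2: graded polynomial rings.** A *graded polynomial ring* is a ring $B=K[z_1,\dots,z_N]$ in which the $z_i$ have positive integer degrees. Let $\mathfrak m_B$ be its homogeneous maximal ideal. Any homogeneous elements that give a basis of $\mathfrak m_B/\mathfrak m_B^2$ are algebraically independent generators of $B$, and we call them a *system of variables*. A *variable* is a member of such a system, that is, a homogeneous element of $\mathfrak m_B\setminus\mathfrak m_B^2$.

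Suppose that $B\subseteq T$ is a degree-preserving, module-finite inclusion of graded polynomial rings. Then $T$ is free over $B$, and any homogeneous lifting of a basis of $T/\mathfrak m_BT$ is a free basis. All derivations are $K$-linear.

**Lemma 2.3.** *Let $B\subseteq T$ be as above, with homogeneous free basis $\{e_\alpha\}$. Let $\theta:B\to T$ be a homogeneous derivation, and write $\theta(b)=\sum_\alpha \delta_\alpha(b)e_\alpha$ with $\delta_\alpha(b)\in B$. Then each $\delta_\alpha$ is a derivation of $B$ of degree $\deg\theta-\deg e_\alpha$. If $\theta(b)=0$, then $\delta_\alpha(b)=0$ for all $\alpha$.*

**Proof.** Each $\delta_\alpha$ is the composition of $\theta$ with a $B$-linear map $T\to B$ of degree $-\deg e_\alpha$. ∎

**Definition 2.4.** A form $h\in S$ is a *stable radicial coordinate* if there are finitely many indeterminates $t$ of positive degrees, and a graded polynomial subring $B\subseteq S[t]$, such that

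1. $B$ contains the $p^k$th power of every element of $S[t]$, for some $k$, and
2. $h$ is a variable of $B$.

Thus $\operatorname{Spec}S[t]\to\operatorname{Spec}B$ is a universal homeomorphism of affine spaces that carries $V(h)$ onto a hyperplane.

**Example 2.5.** Let $q$ be any multiple of $p$. Let $G\in\mathbb F_p[x_1,\dots,x_n]$ be a form of degree $p$ that is not a $p$th power, such as $x_1^{p-1}x_2$. Then $h=x_0^p-G$ is irreducible. It is a stable radicial coordinate, with $B=K[h,x_1,\dots,x_n]$.

Choose forms $a=(a_1,\dots,a_n)$ of degree $q/p$ with no common zero on $V(h)$, for instance $a_i=x_i^{q/p}$. Put
$$f=\bigl(G(a)+h^{q/p}:a_1^p:\dots:a_n^p\bigr).$$
These forms have no common zero, and $\varphi(h)=G(a)^p+h^q-G(a^p)=h^q$. So $V(h)$ is totally invariant. If $p=2$, $n$ is even and $G=x_1x_2+\dots+x_{n-1}x_n$, then $V(h)$ is a smooth quadric.

**Example 2.6.** Let $g=(g_1:\dots:g_n)$ be an endomorphism of degree $q$ of the hyperplane $x_0=0$, and put
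$$f=\bigl(x_0^q:\ g_1+x_0^{q-1}x_1:\ \dots:\ g_n+x_0^{q-1}x_n\bigr).$$
In the chart $x_0=1$ the Jacobian determinant has constant term $1$, so $f$ is separable. The hyperplane is totally invariant, and $f$ restricts to $g$ on it.

Start with Example (2.5) and apply this construction repeatedly. Whenever $p\mid q$ and $2\le c\le n-1$, we obtain a separable endomorphism of $\mathbb P^n$ of degree $q$ with a nonlinear totally invariant subvariety of codimension $c$.

## 3. STABLE SUBMODULES OF LOCAL COHOMOLOGY AND LINEARITY IN DEGREE PRIME TO $p$

In this section $X=V(P)$ is totally invariant, and the notation is that of (2.1). We construct a submodule of $H^r_{\mathfrak m}(R)$ that is $\varphi$-stable when $p\nmid q$, and use it to show that $X$ is linear. We write $\Omega^j$ for $\Omega^j_{S/K}$. For a sequence $g=g_1,\dots,g_c$ we write $dg=dg_1\wedge\dots\wedge dg_c$.

**Discussion 3.1: generalized fractions.** Let $M$ be a free $S$-module and let $g$ be a regular sequence of length $c$. Then $M/(g)M$ is the annihilator of $(g)$ in $H^c_{(g)}(M)$, and we write $[\theta/g]$ for the image of $\theta\in M$. If $u$ is another such sequence and $u_i=\sum_j a_{ij}g_j$, the natural map $H^c_{(g)}(M)\to H^c_{(u)}(M)$ sends $[\theta/g]$ to $[\det(a_{ij})\theta/u]$. We use the same notation in $H^r_{\mathfrak m}(R)$, with a system of parameters as denominator.

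If $(g)\subseteq P$, then $H^c_P(M)$ is the $P$-power torsion submodule of $H^c_{(g)}(M)$. The only associated prime of $H^c_P(M)$ is $P$, so this module injects into its localization at $P$.

The map $\varphi$ acts on $H^r_{\mathfrak m}(R)$ by $[a/u]\mapsto[\varphi(a)/\varphi(u)]$. Pull-back of differential forms gives actions $\varphi^*$ on $H^c_P(\Omega^c)$ and $H^{n+1}_{\mathfrak m}(\Omega^c)$ in the same way.

We need the following result, which is [SS, (4.7)].

**Theorem 3.2 (Scheja and Storch).** *Let $k$ be a field, and let $u_1,\dots,u_c$ be a system of parameters of $A=k[[y_1,\dots,y_c]]$. If $u_i=\sum_j a_{ij}y_j$, then*
$$\det(\partial u_i/\partial y_j)\equiv \ell\bigl(A/(u)\bigr)\det(a_{ij}) \pmod{(u)}.$$

The element $\kappa$ in the next lemma is Grothendieck's fundamental class; see [CR, §3.1]. We include a proof of the facts that we use.

**Lemma 3.3.** *Let $N=H^c_P(\Omega^c)$, and let $y$ be a regular system of parameters of $S_P$.*

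(a) *For every system of parameters $u$ of $S_P$, we have $[du/u]=\ell\bigl(S_P/(u)\bigr)[dy/y]$ in $N_P$. In particular, $[dy/y]$ does not depend on $y$.*

(b) *There is a unique $\kappa\in N$ whose image in $N_P$ is $[dy/y]$. It is killed by $P$.*

**Proof.** For general linear forms $t=t_1,\dots,t_r$, the ring $R$ is finite and generically separable over $A=K[t]$. The forms $dt$ obtained in this way contain a free basis of $\Omega^r$, and $\Omega^c\cong\operatorname{Hom}_S(\Omega^r,\Omega^{n+1})$. It therefore suffices to prove (a), and the existence statement in (b), after taking the exterior product with such a $dt$.

(a) The completion of $S_P$ is $k[[y]]$, where the coefficient field $k$ is finite and separable over $K(t)$. The $dy_j$ and $dt_i$ are a basis of $\Omega^1_P$. The dual derivations $\partial/\partial y_j$ kill $K(t)$, and hence kill $k$. Thus $du\wedge dt=\det(\partial u_i/\partial y_j)\,dy\wedge dt$. The formula now follows from (3.1) and (3.2).

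(b) Uniqueness and the last assertion hold because $N\subseteq N_P$. For existence, write $S=A[z_1,\dots,z_c]$. Let $g_i\in A[z_i]$ be the minimal polynomial of the image of $z_i$ in $R$, and put $E=S/(g)$.

The $g_i$ are separable, so $E\otimes_A K(t)$ is a product of fields. One factor is the fraction field $L$ of $R$; let $\epsilon$ be its idempotent. In particular, $g$ is a regular system of parameters of $S_P$.

By Euler's formula, $\operatorname{Hom}_A(E,A)$ is free over $E$ on an element $\lambda$ such that $\operatorname{Tr}_{E/A}=J\lambda$, where $J=\prod_i g_i'(z_i)$. The functional $\epsilon\operatorname{Tr}_{E/A}$ is the map $E\to R$ followed by the trace of $L/K(t)$, so it takes values in $A$. Hence $\epsilon J\in E$. Lift this element to $b\in S$. Then $Pb\subseteq(g)$, so $[b\,dz\wedge dt/g]$ lies in $H^c_P(\Omega^{n+1})$. Its image after localization at $P$ is $[dg\wedge dt/g]$. ∎

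**Discussion 3.4: the map $\gamma$.** The map $R\to N$ that sends $1$ to $\kappa$, followed by the edge homomorphism for local cohomology, gives an $S$-linear map
$$\gamma:H^r_{\mathfrak m}(R)\to H^r_{\mathfrak m}\bigl(H^c_P(\Omega^c)\bigr)\to H^{n+1}_{\mathfrak m}(\Omega^c).$$
Suppose that $g,u$ is a homogeneous system of parameters of $S$ with $(g)\subseteq P$, and write $\kappa=[\theta/g]$. The edge homomorphism is natural with respect to the inclusion $(g)\subseteq P$. With a suitable sign convention, it follows that
$$\gamma[a/u]=[a\theta/g,u]. \tag{$**$}$$
In particular, $\gamma[a/u]=0$ if and only if $a\theta\in(g,u)\Omega^c$.

**Proposition 3.5.** *We have $\varphi^*\kappa=q^c\kappa$ and $\varphi^*\gamma(\xi)=q^c\gamma(\varphi\xi)$ for all $\xi\in H^r_{\mathfrak m}(R)$. Hence, if $p\nmid q$, then $\operatorname{Ker}\gamma$ is $\varphi$-stable.*

**Proof.** The first formula may be checked in $N_P$. There it follows from $(*)$ and Lemma (3.3a), applied to $u=\varphi(y)$.

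Now let $\xi=[a/u]$, with $g$ and $\theta$ as in (3.4). Then $\varphi(g),\varphi(u)$ is again a system of parameters, and $q^c\kappa=[\varphi^*\theta/\varphi(g)]$. By $(**)$,
$$q^c\gamma(\varphi\xi)=[\varphi(a)\varphi^*\theta/\varphi(g),\varphi(u)]=\varphi^*\gamma(\xi).\qquad ∎$$

**Theorem 3.6.** *If $p\nmid q$, every totally invariant subvariety of an endomorphism of $\mathbb P^n$ of degree $q$ is linear.*

**Proof.** Suppose that $X$ is not linear, so that $r\ge2$. Choose linear forms $l=l_1,\dots,l_r$ that are a system of parameters of $R$. Since $R\ne K[l]$, there is a linear form $x$ whose image in $R$ is not in their span.

Fix $s$ such that $P$ is generated in degrees at most $s$, and put $D=c(s-1)$. Let $u$ be any homogeneous system of parameters of $R$, lifted to $S$. Then $c$ general elements $g$ of $P_s$ generate $PS_P$ and complete $u$ to a system of parameters of $S$.

Write $\kappa=[\theta/g]$. Localizing at $P$ shows that $\theta\equiv dg\not\equiv0$ modulo $P\Omega^c$. The homogeneous components of $\theta$ whose coefficients have degree different from $D$ define elements of $N$ that vanish in $N_P$, so they may be discarded. Thus we may assume that the coefficients of $\theta$ are forms of degree $D$, not all in $P$.

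First take $u=l$. The ring $S/(g,l)$ vanishes in degrees greater than $D$, so $x\theta\in(g,l)\Omega^c$. This says that $[x/l]\in\operatorname{Ker}\gamma$. By Proposition (3.5), $[\varphi^e(x)/\varphi^e(l)]\in\operatorname{Ker}\gamma$ for all $e$.

Next take $u=\varphi^e(l)$, and let $b$ be a coefficient of the corresponding $\theta$ that is not in $P$. By $(**)$ we have a relation
$$b\,\varphi^e(x)=\sum_i a_i\,\varphi^e(l_i)\qquad\text{in }R,$$
with $b,a_i\in R_D$ and $b\neq0$. The integer $D$ does not depend on $e$.

Put $Q=q^e$. For $w\in X$, represented by a vector, the form $G_w=x(w)b-\sum_i l_i(w)a_i$ vanishes on the fiber $f^{-e}(w)$. Choose a linear functional $\pi$ on $R_D$ with $\pi(b)=1$. Then $\pi(G_w)$ is the value at $w$ of $x-\sum_i\pi(a_i)l_i$, which is a nonzero element of $R_1$. So $G_w\ne0$ for general $w$.

The map $f^e:X\to X$ has degree $Q^{r-1}$. This is prime to $p$, so the map is separable and a general fiber has $Q^{r-1}$ points. These points lie on $Y=X\cap V(G_w)$, which has dimension $r-2$ and degree at most $D\deg X$. The inverse images of $r-2$ general hyperplanes through $w$ cut $Y$ in a finite set that contains the fiber. By Bézout's theorem,
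$$Q^{r-1}\le D\,(\deg X)\,Q^{r-2}.$$
This is false for large $e$. ∎

## 4. DERIVATIONS OF NEGATIVE DEGREE AND FROBENIUS DESCENT

If $X=V(h)$, then $\kappa=[dh/h]$. When $p\mid q$, the element $\varphi(h)=h^q$ is killed by every derivation, and $\varphi^*\kappa=0$. In this section we show how to remove the factor $p$ from the exponent.

Lemma (2.3) produces derivations of negative degree that kill $h$, and we would like to pass to their ring of constants. For derivations with constant coefficients this step is familiar from the theory of the ridge of a cone [Gi]. In general, however, the ring of constants need not be regular, and then the step cannot be repeated. We avoid this by adjoining variables so that the derivations act freely, a device that is standard for group actions. For restricted Lie algebras we refer to [Ja, Ch. V, §7].

The first lemma is a well-known form of Taylor's formula.

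**Lemma 4.1.** *Let $A$ be a graded polynomial ring and let $D$ be a homogeneous derivation of $A$ with $D^p=0$. Suppose that $Dy=1$, where $y$ is homogeneous. Then $y$ belongs to a system of variables $y,z_2,\dots,z_N$. For any such system, put*
$$\tilde z_i=\sum_{j=0}^{p-1}\frac{(-y)^j}{j!}D^jz_i.$$
*Then $y,\tilde z_2,\dots,\tilde z_N$ is a system of variables, and $\operatorname{Ker}D=K[y^p,\tilde z_2,\dots,\tilde z_N]$.*

**Proof.** Since $D(\mathfrak m_A^2)\subseteq\mathfrak m_A$, the element $y$ is a variable. Each $\tilde z_i$ is homogeneous and congruent to $z_i$ modulo $y$, so we obtain a system of variables. The sum for $D\tilde z_i$ telescopes to a multiple of $D^pz_i=0$. Hence $D=\partial/\partial y$ in the new system. ∎

**Lemma 4.2.** *Let $B$ be a graded polynomial ring that is concentrated in degrees divisible by $Q$. Let $\mathfrak g$ be a space of derivations of $B$ that is spanned by homogeneous derivations of negative degree and is closed under brackets and $p$th powers. Then there is a graded polynomial ring $C$, concentrated in degrees divisible by $Q$, with a graded action of the restricted Lie algebra $\mathfrak g$ by derivations, such that the ring of constants $(B\otimes_KC)^{\mathfrak g}$ is a graded polynomial ring.*

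**Proof.** The space $\mathfrak g$ has finite dimension. Choose a homogeneous basis with $\deg\delta_1\le\dots\le\deg\delta_s<0$, and let $\mathfrak g_j$ be the span of $\delta_1,\dots,\delta_j$. For reasons of degree, $[\delta_j,\mathfrak g]\subseteq\mathfrak g_{j-1}$ and $\delta_j^p\in\mathfrak g_{j-1}$. So each $\mathfrak g_j$ is a restricted ideal.

Let $U$ be the restricted enveloping algebra of $\mathfrak g$, and let $V$ be its graded dual. It is a restricted $\mathfrak g$-module under $(\delta v)(u)=v(u\delta)$. The space $V$ has finite dimension and lies in nonnegative degrees divisible by $Q$. Its part of degree zero is spanned by the augmentation $\epsilon$, which is killed by $\mathfrak g$. Put
$$C=\operatorname{Sym}(V)/(\epsilon-1).$$
This is a graded polynomial ring on a basis of $V_{>0}$, and $\mathfrak g$ acts on it by derivations.

The quotient $U/U\mathfrak g_{j-1}$ is the restricted enveloping algebra of $\mathfrak g/\mathfrak g_{j-1}$. It has a basis consisting of the monomials $\delta_s^{a_s}\cdots\delta_j^{a_j}$ with $0\le a_i<p$, and $\delta_j^p=0$ in it. Let $v_j\in V$ be the functional on this quotient that is dual to the basis element $\delta_j$. Then $\delta_iv_j=0$ for $i<j$. Right multiplication by $\delta_j$ takes each basis monomial to a basis monomial or to zero, and only $1$ is taken to $\delta_j$. Hence $\delta_jv_j=\epsilon$, which is $1$ in $C$.

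Let $\mathfrak g$ act diagonally on $A_0=B\otimes_KC$, and put $A_j=A_0^{\mathfrak g_j}$. The derivation $\delta_j$ preserves $A_{j-1}$, its $p$th power vanishes there, and it takes $v_j\in A_{j-1}$ to $1$. By Lemma (4.1) and induction, every $A_j$ is a graded polynomial ring. ∎

We can now prove the main result of this section.

**Theorem 4.3.** *Let $B\subseteq T=K[y,y_2,\dots,y_N]$ be a module-finite inclusion of graded polynomial rings, where $B$ is concentrated in degrees divisible by $Q$. Let $H\in B$ be homogeneous, and suppose that $\partial H/\partial y=0$. Then there are indeterminates $t$, whose degrees are positive multiples of $Q$, and graded polynomial subrings $B'\subseteq B[t]$ and $T'\subseteq T[t]$, with the following properties.*

(a) *$B'$ contains $H$ and all $p$th powers of elements of $B[t]$.*

(b) *$T'$ has a system of variables $y^p,y_2,\dots,y_N,\tilde t$, where $\deg\tilde t_i=\deg t_i$.*

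(c) *$B'\subseteq T'$, and this inclusion is module-finite.*

**Proof.** Let $\mathfrak g$ be the span of all homogeneous derivations of $B$ of negative degree that kill $H$. It is closed under brackets and $p$th powers. Choose $C=K[t]$ as in Lemma (4.2), and put $B'=(B\otimes_KC)^{\mathfrak g}$. Then (a) holds.

Write $\partial=\partial/\partial y$, and apply Lemma (2.3) to its restriction to $B$. We get $\partial|_B=\sum_\alpha e_\alpha\delta_\alpha$. Since $\deg\partial<0$ and $\partial H=0$, every $\delta_\alpha$ lies in $\mathfrak g$. Define a derivation of $T\otimes_KC=T[t]$ by
$$D=\partial\otimes1+\sum_\alpha e_\alpha\otimes\delta_\alpha .$$
On $B\otimes_KC$ it equals $\sum_\alpha e_\alpha(\delta_\alpha\otimes1+1\otimes\delta_\alpha)$. Therefore:

$(\dagger)$ $D$ is homogeneous of degree $-\deg y$, it extends $\partial$, and it kills $B'$.

We next modify $D$ so that $D^p=0$. The derivation $E=D^p$ vanishes on $T$ and on $B'$, and it commutes with $D$. Thus $D_1=D+y^{p-1}E$ also satisfies $(\dagger)$. The operators $y^iE$ commute with one another, and $[D,y^iE]=iy^{i-1}E$. Jacobson's formula for the $p$th power of a sum therefore gives
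$$D_1^p=D^p+(y^{p-1}E)^p+(\operatorname{ad}D)^{p-1}(y^{p-1}E)=E+y^{p(p-1)}E^p-E=y^{p(p-1)}E^p.$$
After $k$ repetitions we obtain a derivation that satisfies $(\dagger)$ and whose $p$th power is a power of $y$ times $E^{p^k}$. Now $E^{p^k}$ is a derivation of $T[t]$ of degree $-p^{k+1}\deg y$, so it is zero for large $k$. We may therefore assume that $D^p=0$.

Put $T'=\operatorname{Ker}D$. We have $Dy=1$ and $Dy_i=0$, so Lemma (4.1) gives (b). By $(\dagger)$, $B'\subseteq T'$. Finally, $T[t]$ is module-finite over $B[t]$, which is module-finite over $B'$. This proves (c). ∎

**Corollary 4.4.** *Let $h\in S$ be an irreducible form of degree $d$. Suppose that $V(h)$ is totally invariant under an endomorphism of degree $Q=p^am$. Then there exist*

1. *a graded polynomial subring $B\subseteq S[t]$ that contains $h$ and satisfies condition (1) of Definition (2.4), and*
2. *a module-finite injection $\psi:B\to T$ into a graded polynomial ring, which multiplies degrees by $m$,*

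*such that $\psi(h)=g^m$ for an irreducible form $g\in T$ of degree $d$.*

**Proof.** Start with the inclusion $\varphi(S)\subseteq S$ and the element $H=\varphi(h)=h^Q$. This element lies in $K[x_0^{p^a},\dots,x_n^{p^a}]$. We may therefore apply Theorem (4.3) with $y$ equal, in turn, to each $x_i^{p^j}$ for $0\le i\le n$ and $0\le j<a$.

The outcome is a module-finite inclusion
$$B\subseteq T=K[x_0^{p^a},\dots,x_n^{p^a},\tilde t\,].$$
Here $B$ is a graded polynomial subring of some $\varphi(S)[t]$. It contains $H$ and all $p^k$th powers, where $k=(n+1)a$. The degrees of the $t_i$ and the $\tilde t_i$ are multiples of $Q$.

The element $g=h^{p^a}$ is irreducible in $T$, because Frobenius gives a ring isomorphism of $S$ with $K[x_0^{p^a},\dots,x_n^{p^a}]$. Moreover, $H=g^m$. It remains only to identify $\varphi(S)$ with $S$, to divide the degrees in $B$ by $Q$, and to divide those in $T$ by $p^a$. ∎

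If $p\nmid m$, then $\psi$ takes $[dh/h]$ to the nonzero class $m[dg/g]$. The price is that $B$ is no longer standard graded, and that we have no control over the number of its variables.

## 5. TOTALLY INVARIANT HYPERSURFACES

In this section we prove the classification theorem, and then treat separable endomorphisms and smooth hypersurfaces.

**Theorem 5.1.** *Let $h\in S$ be an irreducible form, and let $X=V(h)$. The following conditions are equivalent.*

(a) *$X$ is totally invariant under an endomorphism whose degree is not a power of $p$.*

(b) *$h$ is a stable radicial coordinate.*

(c) *There is an integer $k\geq 0$ such that, for every $m\ge2$, $X$ is totally invariant under an endomorphism of degree $p^km$.*

*When these conditions hold, the degree of $X$ is a power of $p$.*

In view of Corollary (4.4), we need a linearity criterion for graded polynomial rings that does not depend on the number of variables. This is Proposition (5.4), and it rests on two lemmas. For a derivation $\delta$ of $B$ and a $K$-point $\xi$ of $\operatorname{Spec}B$, we write $\delta(\xi)$ for the corresponding tangent vector.

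**Lemma 5.2.** *Let $H$ be an irreducible form in a graded polynomial ring $B$. Let $\mathcal N$ be a set of homogeneous derivations of negative degree that kill $H$, and let $\delta$ be a derivation of degree zero with $\delta H=H$. Suppose that at every $K$-point $\xi$ of $V(H)$, the vector $\delta(\xi)$ lies in the span of the $\eta(\xi)$ for $\eta\in\mathcal N$. Then $H$ is a variable of $B$.*

**Proof.** Fix a system of variables, and let $w$ be the largest degree of a variable that occurs in $H$. Derivations of nonpositive degree preserve the subring generated by the variables of degree at most $w$, and the hypotheses pass to this subring. So we may assume that $B=K[z,y]$, where the $y_i$ have degree $w$ and the $z_i$ have smaller degrees.

Each $\eta\in\mathcal N$ takes all the variables into $K[z]$. Also $\delta z_i\in K[z]$, and
$$\delta y_i=\sum_j\Lambda_{ij}y_j+\beta_i,\qquad \Lambda_{ij}\in K,\quad \beta_i\in K[z]_w.$$

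We first show that $H$ has degree one in the $y_i$. Identify each derivation with its vector of coefficients. Since $\delta H\neq0$, the vector $\delta$ is not in the span of $\mathcal N$ over $K(z,y)$. The vectors in $\mathcal N$ have entries in $K[z]$. Hence there is a linear functional $\lambda$, with coefficients in $K[z]$, that kills $\mathcal N$ and has $\lambda(\delta)\ne0$. The polynomial $\lambda(\delta)$ has degree at most one in the $y_i$. By hypothesis it vanishes on $V(H)$, so it is divisible by $H$. This proves the claim.

Write $H=\sum_ia_iy_i+b$, with $a_i,b\in K[z]$. After a linear change of the $y_i$, we may assume that $a_1\ne0$ and that the nonzero $a_i$ are linearly independent over $K$.

For $\eta\in\mathcal N$, the coefficient of $y_i$ in $\eta H$ is $\eta a_i$, so $\eta a_i=0$. By hypothesis, $\delta a_i$ then vanishes on $V(H)$. It lies in $K[z]$ and $H$ involves $y_1$, so $\delta a_i=0$. Comparing the coefficients of $y_1$ in $\delta H=H$ now gives $\sum_ia_i\Lambda_{i1}=a_1$. Thus $\Lambda_{11}=1$.

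Suppose that $\deg H>w$. Then the $a_i$ and $b$ vanish at $z=0$. Let $\xi$ be the point at which $y_1=1$ and all other variables vanish. It lies on $V(H)$, and $(\delta y_1)(\xi)=1$. Hence $(\eta y_1)(\xi)\ne0$ for some $\eta\in\mathcal N$. Since $\eta y_1$ is a form in the $z_i$, it must be a nonzero constant, and $\deg\eta=-w$. Therefore $\eta$ kills $K[z]$ and takes each $y_i$ to a constant $v_i$, with $v_1\ne0$. But then $0=\eta H=\sum_iv_ia_i$, which contradicts linear independence.

So $\deg H=w$. Then $a_1$ is a nonzero constant, and $H$ is a variable. ∎

**Lemma 5.3.** *Let $B\subseteq T$ be a module-finite inclusion of graded polynomial rings of dimension at least two, where $B$ is concentrated in degrees divisible by $m$. Let $g\in T$ be an irreducible form of degree $d$, and suppose that $H=g^m$ is an irreducible element of $B$. Assume that $m>d(d-1)$. Then, for every maximal ideal $\mathfrak n$ of $B$ that contains $H$, the ideal $gT+\mathfrak nT$ contains no nonzero form of degree less than $d$.*

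**Proof.** Let $\rho$ be the rank of $T$ over $B$, and let $\operatorname{Nm}:T\to B$ be the norm. Suppose that $a=gu+v$ is a nonzero form of degree less than $d$, where $v\in\mathfrak nT$. Put $F=\operatorname{Nm}(a)$.

The only prime of $T$ over $HB$ is $gT$, and $a\notin gT$. So $a$ is a unit in $T\otimes_BB_{HB}$, and $H$ does not divide $F$.

On the free module $T/HT$ over the domain $B/HB$, multiplication by $gu$ is nilpotent and commutes with multiplication by $v$. Hence $F\equiv\operatorname{Nm}(v)$ modulo $H$. The matrix of $v$ has entries in $\mathfrak n$, so
$$F\in HB+\mathfrak n^{\rho}.$$

Every variable of $B$ has degree at least $m$. The ordinary total degrees of $H$ and $F$, as polynomials in these variables, are therefore at most $d$ and $\rho(d-1)/m$, respectively. Since $V(H,F)$ has codimension at least two, a general affine plane through the point $\mathfrak n$ meets it in a finite set. Let $\mathcal O$ be the local ring of this plane at that point. The ring $\mathcal O/(H)$ has positive dimension. Together with Bézout's theorem, this gives
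$$\rho\le\ell\bigl(\mathcal O/(H\mathcal O+\mathfrak n^\rho\mathcal O)\bigr)\le\ell\bigl(\mathcal O/(H,F)\bigr)\le d\,\rho(d-1)/m.$$
Thus $m\le d(d-1)$, a contradiction. ∎

**Proposition 5.4.** *In the situation of Lemma (5.3), assume also that $p\nmid m$. Then $H$ is a variable of $B$.*

**Proof.** Since $g$ is not a $p$th power, there is a variable $x$ of $T$ with $\partial g/\partial x\ne0$. Put $e_1=m\,\partial g/\partial x$. It is a nonzero form, and its degree $d'$ satisfies $d'<d$ and $d'<m$. The derivation $\theta=g\,\partial/\partial x$ has degree $d'$, takes its values in $gT$, and satisfies $\theta H=e_1H$.

The ideal $\mathfrak m_BT$ is zero in degree $d'$. So $e_1$ belongs to a homogeneous free basis $\{e_\alpha\}$ of $T$ over $B$, and the $e_\alpha$ of degree $d'$ are a basis of $T_{d'}$ over $K$. Write $\theta|_B=\sum_\alpha e_\alpha\delta_\alpha$ as in Lemma (2.3). Comparing coefficients in $\theta H=e_1H$ shows that $\delta_1H=H$, and that $\delta_\alpha H=0$ for $\alpha\ne1$.

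The degree $d'-\deg e_\alpha$ of a nonzero $\delta_\alpha$ is a multiple of $m$ and is less than $m$. So it is zero or negative. Let $\mathcal N$ be the set of those $\delta_\alpha$ that have negative degree.

Let $\xi$ be a $K$-point of $V(H)$, with maximal ideal $\mathfrak n$, and put $W=T/(gT+\mathfrak nT)$. Since $\theta(B)\subseteq gT$, we have
$$\sum_\alpha e_\alpha\otimes\delta_\alpha(\xi)=0$$
in the tensor product of $W$ with the tangent space at $\xi$. Let $\lambda$ be a linear functional on the tangent space that kills $\eta(\xi)$ for all $\eta\in\mathcal N$. Applying it, we get
$$\sum_{\deg e_\alpha=d'}\lambda\bigl(\delta_\alpha(\xi)\bigr)e_\alpha=0\qquad\text{in }W.$$
By Lemma (5.3), $T_{d'}$ injects into $W$. Hence $\lambda(\delta_1(\xi))=0$. It follows that $\delta_1(\xi)$ lies in the span of the $\eta(\xi)$, and Lemma (5.2) applies. ∎

**Proof of Theorem 5.1.** Let $d=\deg h$.

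(a) $\Rightarrow$ (b). Replace the endomorphism by an iterate whose degree is $p^am$, with $p\nmid m$ and $m>d(d-1)$. Choose $B$, $T$, $\psi$ and $g$ as in Corollary (4.4). The form $h$ is irreducible in $S[t]$, and hence in $B$. Proposition (5.4), applied to $\psi(B)\subseteq T$, shows that $h$ is a variable of $B$.

(b) $\Rightarrow$ (c). Let $B=K[h,z_1,\dots,z_N]$ and $k$ be as in Definition (2.4). Let $\sigma$ be the ring automorphism of $B$ that fixes $h$ and the $z_i$ and takes each scalar to its $p^k$th root. Then $\Phi(a)=\sigma(a^{p^k})$ defines a $K$-algebra map $\Phi:S\to B$. It multiplies degrees by $p^k$, and $\Phi(h)=h^{p^k}$.

The map $\operatorname{Spec}S[t]\to\operatorname{Spec}B$ is a homeomorphism, so the homogeneous ideal $\Phi(\mathfrak m)B$ has height $n+1$. It contains a power of $h$. Its zero set is therefore a subset $Z$ of codimension $n$ in the hyperplane $\{h=0\}=\mathbb A^N$.

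Given $m\geq 2$, choose forms $\zeta_i\in S$ of degree $m\deg z_i$. Define $\chi:B\to S$ by $\chi(h)=h^m$ and $\chi(z_i)=\zeta_i$. The composition $\varphi=\chi\Phi$ multiplies degrees by $p^km$, and $\varphi(h)=h^{p^km}$.

It remains to choose $\zeta$ so that the $\varphi(x_i)$ have no common zero in $\mathbb P^n$. Such a zero would be a point $v\in X$ with $\zeta(v)\in Z$. For fixed $v$, evaluation at a vector representing $v$ is a surjective linear map from the space of all $\zeta$ onto $\mathbb A^N$. So the condition $\zeta(v)\in Z$ has codimension $n$. Since $\dim X=n-1$, a general $\zeta$ satisfies it for no $v$.

The implication (c) $\Rightarrow$ (a) is clear.

Finally, assume (b), and suppose that a prime $l\ne p$ divides $d$. A primitive $l$th root of unity acts on $S[t]$ and on $B$ through the gradings. The point of $\operatorname{Spec}B$ at which $h=1$ and $z=0$ is fixed, and hence so is the unique point of $\operatorname{Spec}S[t]$ above it. The $x_i$ have degree one, so they all vanish at this point. This is impossible, because $h=1$ there. ∎

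**Corollary 5.5.** *A hypersurface $X$ that satisfies the conditions of Theorem (5.1) is unirational, and its normalization map is a universal homeomorphism.*

**Proof.** With the notation above, $hS[t]\cap B=hB$. Hence $K[z]\subseteq R[t]\subseteq K[z]^{1/p^k}$, where $R=S/(h)$. The last of these rings is a polynomial ring. So $X$ is unirational, and the normalization of $R[t]$ is contained in $R[t]^{1/p^k}$. ∎

For the remaining results only derivations with constant coefficients are needed. After a linear change of coordinates we may assume that, for some $s\geq 0$, the derivatives $\partial h/\partial x_0,\dots,\partial h/\partial x_s$ are linearly independent and the others are zero.

**Lemma 5.6.** *In these coordinates, suppose that $V(h)$ is totally invariant under $f$, that $p^{j+1}\mid q$, and that all the $f_i$ lie in $T=K[x_0^{p^j},\dots,x_n^{p^j}]$. Then $f_0,\dots,f_s$ lie in $K[x_0^{p^{j+1}},\dots,x_n^{p^{j+1}}]$.*

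**Proof.** Let $\partial$ be the partial derivative of $T$ with respect to one of its variables. It kills $h(f_0,\dots,f_n)=h^q$. By Lemma (2.3), its restriction to $K[f_0,\dots,f_n]$ is a $T$-linear combination of derivations of negative degree that kill this element. Such a derivation has the form $\sum_iv_i\,\partial/\partial f_i$, with $v_i\in K$ and $\sum_iv_i\,\partial h/\partial x_i=0$. Thus $v_0=\dots=v_s=0$, and $\partial$ kills $f_0,\dots,f_s$. ∎

**Theorem 5.7.** *Every irreducible totally invariant hypersurface of a separable endomorphism of $\mathbb P^n$ is a hyperplane.*

**Proof.** By Theorem (3.6) we may assume that $p\mid q$. By Lemma (5.6), $f_0,\dots,f_s$ are $p$th powers. If $s\ge1$, then $f$ pulls $d(x_1/x_0)$ back to zero, which contradicts separability. So $s=0$, and $h\in K[x_0,x_1^p,\dots,x_n^p]$.

The exponent of $x_0$ in each term of $h$ is then congruent to $\deg h$ modulo $p$. Since $h$ is not a $p$th power, these exponents are not divisible by $p$. Hence $x_0$ divides $h$, and $V(h)$ is the hyperplane $x_0=0$. ∎

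Theorems (3.6) and (5.7) cover exactly the cases that are not excluded by Examples (2.5) and (2.6).

Our last result is the analogue in characteristic $p$ of the theorem of [CL] and [Be]. The second half of its proof recovers a theorem of Kleiman and Piene [KP] on smooth hypersurfaces whose tangent hyperplanes have a common point.

**Theorem 5.8.** *Let $X=V(h)$ be an irreducible totally invariant hypersurface of degree $d\ge2$.*

(a) *If the partial derivatives of $h$ are linearly independent, then $q=p^a$ for some $a$, and $f$ is the map $(x_0^q:\dots:x_n^q)$ followed by a linear automorphism.*

(b) *If $X$ is smooth, then either $f$ has the form described in (a), or $p=2$ and $X$ is a quadric of odd dimension.*

**Proof.** (a) Write $q=p^am$ with $p\nmid m$. Here $s=n$, so repeated use of Lemma (5.6) shows that all the $f_i$ lie in $T=K[x_0^{p^a},\dots,x_n^{p^a}]$. If $m=1$ we are done.

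If $m>1$, replace $f$ by an iterate for which $m>d(d-1)$. Divide the degrees in $T$ by $p^a$, and apply Proposition (5.4) to $K[f_0,\dots,f_n]\subseteq T$, with $g=h^{p^a}$. We find that $h(f_0,\dots,f_n)$ is a variable of $K[f_0,\dots,f_n]$. This contradicts $d\ge2$.

(b) By (a) we may assume that $\partial h/\partial x_n=0$. Since $X$ is smooth, $h,\partial h/\partial x_0,\dots,\partial h/\partial x_{n-1}$ is a regular sequence. Euler's identity is a relation on this sequence, with coefficients $-d,x_0,\dots,x_{n-1}$. All of these must lie in the ideal that the sequence generates. Hence $p\mid d$ and $d-1=1$, so that $p=d=2$. The bilinear form associated with $h$ is alternating and has rank $n$, so $n$ is even. ∎

By Example (2.5), the quadrics in (b) occur for every even $q$.

**Remark 5.9.** We do not know whether the indeterminates $t$ can always be omitted from condition (b) of Theorem (5.1). Nor do we know whether, when $q$ is not a power of $p$, a totally invariant subvariety of higher codimension must have degree a power of $p$. Theorem (3.6) answers the second question when $p\nmid q$. The descent in §4 does not apply to it, since the ideal $\varphi(P)S$ need not be stable under derivations when $P$ is not principal.
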